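# Probability and non-determinism do not compose: a short proof, and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Programs that mix probabilistic and non-deterministic choice are naturally described by sets of distributions. Dahlqvist and Neves showed, however, that the corresponding functor $\mathsf{PD}$ carries no monad structure. We give a simpler proof of their theorem. It replaces the computation in Plotkin's counterexample by one observation: changing a function outside the support of a distribution does not change the pushforward. The same argument shows that, for a non-empty accessible functor $F$, the composite $\mathsf PF$ can be a monad only if the identity functor is a summand of $F$.

**Keywords:** probabilistic program, non-determinism, monad, semantics

## 1 Introduction

A probabilistic program often interacts with an environment about which nothing is known. The following one, in which integers are unbounded, tosses a fair coin and then lets the user pick a number.

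```c
unsigned choose() {
  unsigned n;
  unsigned b = bernoulli(0.5);
  scanf("%u", &n);
  return 2*n + b;
}
```

With $+$ for non-deterministic choice and $\oplus$ for fair probabilistic choice, it reads
$$(\mathtt 0+\mathtt 2+\mathtt 4+\cdots)\ \oplus\ (\mathtt 1+\mathtt 3+\mathtt 5+\cdots).$$
One would like it to denote an element of $\mathsf{PD}\mathbb N$, where $\mathsf P$ is the powerset functor and $\mathsf D$ is the functor of finitely supported distributions. *Is there a monad structure with which to compose such denotations?*

Plotkin showed that none arises from a distributive law (see Varacca and Winskel [11]). Dahlqvist and Neves [4, §6.2] adapted his argument to exclude every monad structure. This is the result for which their paper is cited in later work such as [12], and we take it as their main theorem. Plotkin's method also underlies the theorem of Klin and Salamanca on $\mathsf{PP}$ [9], and the first family of no-go theorems of Zwart and Marsden [12].

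**Approach and contributions.** We show that the program above is already a counterexample. A monad structure would provide a natural, idempotent interpretation of $\oplus$ (Section 2). Observing the output of the program in two ways then gives a contradiction, with no computation on probabilities (Section 3). For this reason the argument extends to other effects. In Section 4, which is independent of the rest, we also give a direct proof of the classification in [4] of the binary operations of the Giry monad.

Several ideas come from earlier work.

- Evaluating the multiplication by naturality and the unit laws is Plotkin's strategy, as adapted in [4]. The identification of the unit is also in [4], and we reprove it.
- That idempotence of $\oplus$ leads to convexity, once distributivity is assumed, is well known [8, 11].
- The closest relative of our key step is due to Goncharov, Hofmann, Nora, Schröder and Wild [6]. They use spare copies of points, lying outside a support, to show that extensions of accessible functors to relations are monotone. Their hypothesis is a distributive law of a *functor* over $\mathsf P$, which $\mathsf D$ does possess.

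None of these results is assumed. The proofs are collected in the appendix.

## 2 Interpreting probabilistic choice

Put $T=\mathsf{PD}$. An element of $TX$ is a set $A$ of finitely supported probability distributions on $X$. A map $g:X\to Y$ acts by pushforward:
$$Tg(A)=\{g_*p\mid p\in A\}.$$
We write $\delta_x$ for the point mass at $x$, and $c=\frac12\delta_0+\frac12\delta_1$ for the fair coin on $2=\{0,1\}$. The non-deterministic choice of a point of $W\subseteq X$ is
$$[W]=\{\delta_x\mid x\in W\}\in TX,\qquad\text{so that}\quad Tg[W]=[g(W)].$$

Call a functor $T$ *unital* if it is equipped with natural transformations $\eta:\mathsf{Id}\to T$ and $\mu:TT\to T$ such that
$$\mu_X\circ\eta_{TX}=\mathrm{id}_{TX}=\mu_X\circ T\eta_X .$$
Every monad is unital. As in [4], associativity will play no role.

**Lemma 2.1.** *If $T=\mathsf{PD}$ is unital, then the sets $TX$ carry binary operations $\oplus$ such that, for all $A,B\in TX$ and $g:X\to Y$,*
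$$Tg(A\oplus B)=Tg(A)\oplus Tg(B),\tag{1}$$
$$A\oplus A=A,\tag{2}$$
$$\{\delta_0\}\oplus\{\delta_1\}=\{c\}\quad\text{in }T2.\tag{3}$$

## 3 Adding non-determinism

### 3.1 The probabilistic case

**Theorem 3.1** (Dahlqvist and Neves). *The functor $\mathsf{PD}$ cannot be made unital. In particular, it is not the functor of any monad.*

Here is the idea. The parity of our program's output is a fair coin, so some distribution $p$ in its denotation has a fair parity. Now flip the parity of all numbers beyond the support of $p$. Under this new observation both branches of the program can produce either bit, so by idempotence no randomness is left. But $p$ cannot tell the two observations apart.

**Comparison with Plotkin's argument.** Up to renaming, the proof in [4] considers $[\{0,2\}]\oplus[\{1,3\}]$ and three maps to a two-element set, all fixed in advance. It computes the preimages prescribed by two of the maps, intersects them, and compares the result with the third. This amounts to showing that no probability vector $(p_0,p_1,p_2,p_3)$ satisfies
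$$p_0+p_1\in\{0,1\},\qquad p_0+p_3\in\{0,1\},\qquad p_0+p_2=\tfrac12 .$$
Our proof uses two maps and chooses the second after $p$. There are then no preimages to compute and no system to solve.

The two arguments also rest on different facts. Plotkin's needs positivity, since the signed vectors $\frac14(3,1,-1,1)$ and $\frac14(-1,1,3,1)$ form a set with all three prescribed images. Ours needs finiteness of supports instead, and applies word for word to finitely supported signed distributions.

**Finite non-determinism.** Our program makes infinite choices, but this can be avoided. If positivity is used, choosing the second map after $p$ also works on Plotkin's four points.

**Proposition 3.2.** *Theorem 3.1 remains true with the finite, the non-empty, or the finite non-empty powerset in place of $\mathsf P$.*

### 3.2 Other effects

A functor $F:\mathbf{Set}\to\mathbf{Set}$ is *accessible* if there is an infinite cardinal $\kappa$ such that, for every set $Z$, each element of $FZ$ lies in the image of $FW\to FZ$ for some $W\subseteq Z$ with $|W|<\kappa$. This substitute for finite support is enough for our argument.

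**Theorem 3.3.** *Let $F$ be accessible, with $F1\neq\emptyset$. If $\mathsf PF$ can be made unital, then $F\cong\mathsf{Id}+F'$ for some functor $F'$.*

The conclusion is easy to test. It implies that some $e\in F1$ has exactly $n$ preimages under $Fn\to F1$, for every finite $n$.

**Example 3.4.**

1. For subdistributions, $F=\mathsf D(-+1)$, each fibre of $F2\to F1$ is a singleton or is infinite. So $\mathsf{PD}(-+1)$ has no monad structure, and adding failure does not remove the obstacle.
2. For the finite powerset $\mathsf P_{\!f}$, the fibres of $\mathsf P_{\!f}2\to\mathsf P_{\!f}1$ have sizes $1$ and $3$. So $\mathsf{PP}_{\!f}$ has no monad structure.
3. For the free module functor $F$ over a ring $R$, the fibres of $Fn\to F1$ have size $|R|^{n-1}$ when $n\geq1$. We cannot have both $|R|=2$ and $|R|^2=3$, so $\mathsf PF$ has no monad structure.
4. The list functor passes the test, through the lists of length one. Sets of lists do form a monad.

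## 4 Listing probabilistic operations

Let $\mathbf{Pol}$ be the category of Polish spaces and continuous maps. The Giry functor $\mathsf G:\mathbf{Pol}\to\mathbf{Pol}$ sends a space to its Borel probability measures with the weak topology, and acts on maps by pushforward.

**Theorem 4.1** (Dahlqvist and Neves). *A family of maps $\alpha_X:\mathsf GX\times\mathsf GX\to\mathsf GX$ is a natural transformation if and only if there is a $\lambda\in[0,1]$ such that $\alpha_X(\rho,\sigma)=\lambda\rho+(1-\lambda)\sigma$ for all $X,\rho,\sigma$.*

The proof in [4] computes a limit over a category of elements, extends by density, and then invokes the transfer theorem of [3]. All three steps can be avoided by using the classical argument for linear opinion pools, due to McConway [10] (see also [1, 5]). That argument needs indicator functions to be morphisms, and the standard refinement of a Polish topology [7, §13] makes them so. Our only contribution here is to combine the two. For related results on natural joint distributions, see Bloch and Fritz [2].

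## 5 Conclusion

A monad structure on $\mathsf{PD}$ would have to separate two observations that agree on the support of a distribution, which is impossible. The obstruction is not specific to probability: it applies to every non-empty accessible functor without an identity summand. We have not determined which of the functors $\mathsf P(\mathsf{Id}+F')$ do carry a monad structure.

## A Proofs

**Proof of Lemma 2.1.**
We have $T1=\{\emptyset,\{\delta_*\}\}$. By naturality along the maps $x:1\to X$, either $\eta_X(x)=\emptyset$ for all $X$ and $x$, or $\eta_X(x)=\{\delta_x\}$ for all $X$ and $x$. The first case is impossible, because $\eta_{T1}$ has a left inverse and so is injective.

Define
$$A\oplus B=\mu_X\big(\{\tfrac12\delta_A+\tfrac12\delta_B\}\big).$$
Equation (1) follows from the naturality of $\mu$. Equations (2) and (3) are instances of the unit laws:
$$A\oplus A=\mu_X(\eta_{TX}(A))=A,\qquad \{\delta_0\}\oplus\{\delta_1\}=\mu_2(T\eta_2(\{c\}))=\{c\}.\qquad\blacksquare$$

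**Proof of Theorem 3.1.**
Suppose that $T$ is unital. Let $E$ and $O$ be the sets of even and odd natural numbers, and put $S=[E]\oplus[O]\in T\mathbb N$. For the parity map $h:\mathbb N\to2$, equations (1) and (3) give
$$Th(S)=\{\delta_0\}\oplus\{\delta_1\}=\{c\}.$$
So there is a $p\in S$ with $h_*p=c$.

Let $f:\mathbb N\to 2$ equal $h$ on the support of $p$, and $1-h$ elsewhere. The support is finite, so $f(E)=f(O)=\{0,1\}$. Equations (1) and (2) now give
$$c=h_*p=f_*p\ \in\ Tf(S)=\{\delta_0,\delta_1\}\oplus\{\delta_0,\delta_1\}=\{\delta_0,\delta_1\},$$
which is false.

(In detail, the support meets both $E$ and $O$ because $h_*p=c$, and contains neither because it is finite. Hence $f$ takes both values on each.) $\blacksquare$

**Proof of Proposition 3.2.**
The proof of Lemma 2.1 still applies. For the non-empty variants $T1$ is a singleton, so the case $\eta_X(x)=\emptyset$ does not arise.

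Replace $\mathbb N$ by $\{0,1,2,3\}$, with $E=\{0,2\}$ and $O=\{1,3\}$, and obtain $p\in S$ with $h_*p=c$ as before. Choose an even and an odd point in the support of $p$. Let $f$ equal $h$ at these two points and $1-h$ at the other two. Then $f(E)=f(O)=\{0,1\}$, so $f_*p\in Tf(S)=\{\delta_0,\delta_1\}$. But $f_*p$ gives positive mass to both $0$ and $1$. $\blacksquare$

**Proof of Theorem 3.3.**
Let $T=\mathsf PF$ be unital, and write $!$ for maps to $1$. For $e\in F1$ and a point $x:1\to X$, put $e\cdot x=Fx(e)$. With $J=\eta_1(*)\subseteq F1$, naturality gives $\eta_X(x)=\{e\cdot x\mid e\in J\}$. For $W\subseteq X$ put $[W]=\bigcup_{x\in W}\eta_X(x)$, so that again $Tg[W]=[g(W)]$.

*The summand.* If $\eta_2(0)=\eta_2(1)$, then by naturality every $\eta_X$ is constant. This is impossible, because $\eta_{T1}$ is injective and $T1$ has at least two elements. So we can fix $e\in J$ with $e\cdot0\neq e\cdot1$ in $F2$.

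The sets $F_eX=\{q\in FX\mid F!(q)=e\}$ form a subfunctor of $F$, and so do their complements. It therefore suffices to show that the natural map $X\to F_eX$, $x\mapsto e\cdot x$, is bijective.

It is injective, because any two distinct points of $X$ can be mapped to $0$ and $1$. It is surjective for $X=\emptyset$, because the image in $F2$ of an element of $F_e\emptyset$ would equal both $e\cdot0$ and $e\cdot1$. So let $X\neq\emptyset$ and $q\in F_eX$. We must find $x$ with $q=e\cdot x$.

*The operation.* Put $t=[X]\cup\{q\}\in TX$, and note that $T!(t)=J=\eta_1(*)$. For $k:X\to TY$, define $t\langle k\rangle=\mu_Y(Tk(t))$. The analogues of (1)–(3) are
$$Tg(t\langle k\rangle)=t\langle Tg\circ k\rangle,\qquad t\langle x\mapsto A\rangle=A,\qquad t\langle\eta_X\rangle=t.$$
The first follows from the naturality of $\mu$, and the third is a unit law. For the second, write the constant map as $a\circ{!}$, where $a:1\to TY$ picks $A$. Then $T(a\circ{!})(t)=Ta(\eta_1(*))=\eta_{TY}(A)$, and the other unit law applies.

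*The two observations.* Let $\kappa$ witness accessibility, and put
$$Z=X\times\kappa\times X,\qquad Z_x=\{x\}\times\kappa\times X,\qquad S=t\langle x\mapsto[Z_x]\rangle\in TZ.$$
For the first projection $h:Z\to X$ we get $Th(S)=t\langle\eta_X\rangle=t$. So some $p\in S$ satisfies $Fh(p)=q$.

Choose $W\subseteq Z$ with $|W|<\kappa$ such that $p$ comes from $FW$. Choose $i\in\kappa$ that is not the middle coordinate of any point of $W$, and define
$$f(x,j,y)=\begin{cases}y&\text{if }j=i,\\ x&\text{otherwise.}\end{cases}$$
Then $f$ agrees with $h$ on $W$, and $f(Z_x)=X$ for every $x$. Hence
$$q=Fh(p)=Ff(p)\ \in\ Tf(S)=t\langle x\mapsto[X]\rangle=[X].$$
So $q=e'\cdot x$ for some $e'\in J$ and $x\in X$. Applying $F!$ gives $e'=e$. $\blacksquare$

**Proof of Theorem 4.1.**
Convex combinations are continuous and commute with pushforwards. Conversely, let $\alpha$ be natural. Identify a measure on $2$ with its mass at $1$, so that $\alpha_2$ becomes a map $\varphi:[0,1]^2\to[0,1]$.

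Let $C$ be closed in a Polish space $X$, and let $X'$ be the topological sum of $C$ and $X\setminus C$. Closed subspaces, open subspaces and finite sums of Polish spaces are Polish [7, §3], so $X'$ is Polish. It has the same Borel sets as $X$. The identity $X'\to X$ and the indicator $X'\to2$ of $C$ are both continuous, and naturality along them gives
$$\alpha_X(\rho,\sigma)(C)=\varphi(\rho(C),\sigma(C)).\tag{4}$$

Suppose that $u$, $v$ and $u+v$ lie in $[0,1]^2$. On a discrete three-point space, choose $(\rho,\sigma)$ with masses $u$ at the first point and $v$ at the second. Since $\alpha_X(\rho,\sigma)$ is additive, (4) gives $\varphi(u+v)=\varphi(u)+\varphi(v)$. As $\varphi\geq0$, it follows that $\varphi$ is monotone.

Put $\lambda=\varphi(1,0)$ and $\lambda'=\varphi(0,1)$. Then $\varphi(r,s)=\lambda r+\lambda's$, for rational $r,s$ by additivity and for all $r,s$ by monotonicity. Taking $C=X$ in (4) gives $\lambda+\lambda'=1$.

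By (4), the probability measures $\alpha_X(\rho,\sigma)$ and $\lambda\rho+(1-\lambda)\sigma$ agree on all closed sets. These form a $\pi$-system generating the Borel sets, so the two measures are equal. $\blacksquare$
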